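# Supercritical cell fluid: proof of a critical divide and a mesophase bounded by percolation transitions

Claude

*Autonomous unpublished manuscript*

ABSTRACT

Woodcock has inferred from steam tables that liquid–gas coexistence ends at a nonzero density difference, above which two percolation loci enclose a mesophase. We prove that a three-dimensional cell model with smooth nearest-neighbour interactions has such a phase diagram. No mean-field limit or hard constraint is used. At the critical point every density between those of gas and liquid belongs to a pure phase, and the surface tension vanishes. At higher temperatures there is a mesophase in which bonded clusters and available volume both percolate. Its boundaries are symmetry-breaking transitions that start from the two ends of the divide. Their slopes and the limiting isotherm are found exactly, and the isotherm can be any polynomial of negative slope. In a second model the coexistence line ends at a nonzero density difference and every nearby supercritical isotherm is continuous. Both models are finely tuned, so the results establish that this form of criticality is possible, not that water has it.

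## 1 INTRODUCTION

In the accepted theory of fluids, the coexisting densities meet at the critical temperature $T_c$. For the nearest-neighbour lattice gas this is a theorem: the density difference tends to zero [1], and supercritical isotherms are analytic [2].

Woodcock [3] proposed a different diagram for water. The coexistence region has a flat top, the *critical divide*. From its ends run the percolation loci of bonded clusters (PB) and of available volume (PA), and between them the isotherms are straight. The evidence consists of fits to tabulated data, and the same interpretation of argon data is disputed [4]. To our knowledge the diagram has never been derived from a smooth short-range Hamiltonian.

The closest results are of three kinds.

- A jump at the end of a coexistence line occurs with infinite-range forces, as in the inverse-square Ising chain [5]. See also [6].
- The two-dimensional KDP model in a field [7] has a first-order line that splits into two continuous ones. It relies on the strict ice rule, and its outer phases are frozen.
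- The same topology appears in the mean-field theory of spin reorientation [8], where two anisotropies compete.

We take the mechanism from [8] and treat the fluctuations rigorously.

As in compressible cell models of water [9], the molecules form a fixed network and have variable volumes. Label $N=L^3$ molecules by the sites of a periodic cubic lattice, with $L$ even. Molecule $x$ has a torsion angle $\varphi_x\in\mathbb R$, a volume $w(\varphi_x)$, an internal entropy $-U(\varphi_x)$ and an internal energy $-T_cU(\varphi_x)-p_cw(\varphi_x)$. Both $w$ and $U$ have period $\pi$. Neighbours are joined by torsion springs of stiffness $K$.

Put $k_B=1$, $t=T-T_c$ and $h=p-p_c$. The isothermal–isobaric weight, on configurations modulo a common shift by $\pi$, is

$$\exp\Big[-\frac J2\sum_{\langle xy\rangle}(\varphi_x-\varphi_y)^2-\sum_xV(\varphi_x)\Big],\qquad J=\frac KT,\quad V=\frac{tU+hw}{T}.\tag{1}$$

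Let $\Gamma=(-\Delta)^{-1}$ be the Green function of $\mathbb Z^3$, which satisfies $0<\Gamma(x)\le C/(1+|x|)$. Put $J_c=K/T_c$ and $s=\Gamma(0)/J_c$. A bar denotes smoothing by a standard Gaussian variable $\xi$:

$$\bar Q(\alpha)=\mathbb E\,Q(\alpha+\sqrt s\,\xi).$$

Smoothing multiplies the Fourier mode $e^{2ik\varphi}$ by $e^{-2k^2s}$, so it is invertible on trigonometric polynomials.

Choose any volumes $0<v_l<v_g$ and any polynomial $\Pi=-f'$ with $\Pi'<0$ on $[v_l,v_g]$. Write $v_{g,l}=v_0\pm b$, and define $w$ and $U$ by

$$\bar w(\alpha)=v_0+b\cos2\alpha,\qquad \bar U(\alpha)=f(\bar w(\alpha)).\tag{2}$$

Take $K$ large enough that $w>0$, although the proofs hold for every $K>0$. Put $\Pi_B=\Pi(v_g)$ and $\Pi_A=\Pi(v_l)$, and let $\Pi_0$ be the average of $\Pi$ over $[v_l,v_g]$.

Section 2 defines phases, bonds and channels of available volume. In a *gas* only channels percolate, in a *liquid* only bonds percolate, and in a *mesophase* both do. In Theorem 1, uniqueness is up to the symmetries $\varphi\to\varphi+\pi$ and $\varphi\to-\varphi$.

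**Theorem 1.** For every $\delta>0$ there is a rectangle $|t|<t_0$, $|h|<h_0$ in which the following hold.

**(a)** At $t=h=0$, every $v\in[v_l,v_g]$ is the mean volume of a phase. The gas–liquid surface tension is zero.

**(b)** For $t\le0$ the volume jumps at exactly one pressure $p_\sigma$, and $|p_\sigma-p_c-\Pi_0t|\le\delta|t|$. At other pressures the phase is unique. It is a gas below $p_\sigma$ and a liquid above. The volumes on the two sides of the jump are within $\delta$ of $v_g$ and $v_l$, and equal them at $t=0$.

**(c)** For $t>0$ put $\lambda=h/t$. The phase is a gas if $\lambda\le\Pi_B-\delta$, a mesophase if $\Pi_B+\delta\le\lambda\le\Pi_A-\delta$, and a liquid if $\lambda\ge\Pi_A+\delta$. In each range it is unique and the volume is continuous in $p$.

**(d)** For $t>0$ and every $\lambda$, all phases have volume within $\delta$ of $v^*(\lambda)$. Here $v^*=v_g$ for $\lambda\le\Pi_B$, $v^*=v_l$ for $\lambda\ge\Pi_A$, and $\Pi(v^*)=\lambda$ in between.

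Theorem 1 allows small jumps near PB and PA, which by (d) vanish as $T\downarrow T_c$. The next model has no such exception.

**Theorem 2.** Keep $w$ and take $\bar U(\alpha)=-\sin2\alpha-\sin^22\alpha$. In a rectangle about $(T_c,p_c)$, the volume is continuous in $p$ whenever $T>T_c$. For $T\le T_c$ it jumps at $p_c$ and nowhere else. The jump tends to $\sqrt3\,b$ as $T\uparrow T_c$ and equals $2b$ at $T_c$.

The main difficulty is to show that exactly one phase lies near each nondegenerate minimum of $\bar V$. An expansion of the free energy cannot exclude a sparse infinite cluster or a small jump, and $V$ is not convex. Phases of weak periodic potentials have been constructed by cluster expansion in work on Debye screening [10]. We prove uniqueness by a percolation argument instead.

## 2 PERCOLATION TRANSITIONS

We first specify the equilibrium states. Let $\mathbb E_0$ denote expectation under (1) with $V=0$. For continuous $\pi$-periodic $V$, put

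$$F_L(J,V)=N^{-1}\log\mathbb E_0\,e^{-\sum_xV(\varphi_x)}.$$

These functions are 1-Lipschitz in $V$. They are locally equicontinuous in $J$, because the log partition function per site is convex in $J$ and locally bounded. Fix any sequence of sizes along which they converge to a limit $F$. Our statements hold for every such sequence. The Gibbs energy per molecule is $G=G_0(T)-TF(J,V)$, with $G_0$ analytic. It is concave in $p$.

A *phase* is a translation-ergodic Gibbs measure $\nu$ for (1) on $\mathbb R^{\mathbb Z^3}$, with mean $m=\nu(\varphi_0)$, such that

$$\nu\Big(\exp\sum_xa_x(\varphi_x-m)\Big)\le\exp\frac{\langle a,\Gamma a\rangle}{2J},\tag{3}$$

$$\nu(Q)\le F(J,V-Q)-F(J,V).\tag{4}$$

Here $a$ is any finitely supported vector, $Q$ is any continuous $\pi$-periodic function, and $\nu(Q)$ means $\nu(Q(\varphi_0))$. The volume of the phase is $\nu(w)$. The next proof shows that every limit of the periodic systems is a mixture of phases.

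**Lemma 1.** The volume of every phase lies between the two one-sided derivatives $\partial G/\partial p$. Each of these derivatives is the volume of some phase.

*Proof.* The first claim is (4) with $Q$ a multiple of $w$.

For the second we use Gaussian domination and the chessboard estimate [11], which hold on even tori for any single-site potential:

$$\mathbb E\,e^{\sum a_x\varphi_x}\le e^{\langle a,\Gamma_La\rangle/2J}\quad\text{if }\textstyle\sum a_x=0,$$

$$\mathbb E\,e^{\sum_{x\in B}Q(\varphi_x)}\le e^{|B|\,[F_L(J,V-Q)-F_L(J,V)]}.$$

Here $\Gamma_L$ is the torus Green function. To apply these to (1), add $\eta\varphi^2$ to $V$ and let $\eta\downarrow0$.

Let $p_L\to p$ from one side, so slowly that the mean volume tends to the corresponding derivative. By the first inequality, the gradients and $\varphi_0\bmod\pi$ are tight. Take a local limit $\mu$, which inherits both inequalities.

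The averages of $\varphi$ over centred cubes of radii $2^k$ and $2^{k+1}$ differ by $O(2^{-k/2})$ in $L^2(\mu)$. They therefore converge almost surely to a limit $m$, which is unaffected by translations and local changes. Choose the representative with $m\in[0,\pi)$. This makes $\mu$ a translation-invariant Gibbs measure. By Fatou's lemma it satisfies (3), with $m$ random.

Its ergodic components $\nu$ are Gibbs measures. Let $X$ be the exponential on the left of (3). Apply (3) for $\mu$ to sums of $k$ translates of $a$, and average the translations over a large cube. Since $\Gamma\to0$ at infinity, the ergodic theorem and Fatou's lemma give

$$\mathbb E_\mu[\nu(X)^k]\le e^{k\langle a,\Gamma a\rangle/2J}.$$

Letting $k\to\infty$ proves (3) for almost every component. The chessboard estimate and Markov's inequality give (4) for almost every component. Countably many $a$ and $Q$ suffice.

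The volumes of the components average to the chosen derivative and all lie on one side of it. Hence almost all equal it. ∎

Every cluster used below is a Fortuin–Kasteleyn cluster of an embedded Ising model. The following lemma adapts the large-deviation proof of uniqueness of the infinite cluster [12].

**Lemma 2.** Let an environment and signs $\sigma_x=\pm1$ be jointly translation invariant. Suppose that, given the environment, $\sigma$ is Gibbs for the weight $\exp(-\sum_ej_e\mathbf 1\{\sigma\text{ disagrees on }e\})$, where the $j_e>0$ have finite mean. Open edges independently with probabilities

$$q_e(\sigma)=(1-e^{-j_e})\mathbf 1\{\sigma\text{ agrees on }e\}.$$

Then (i) reversing the signs of all finite clusters preserves the joint law, and (ii) almost surely all infinite clusters have the same sign.

*Proof.* Reversing one finite cluster preserves the weight. The signs of the finite clusters are therefore conditionally independent and uniform, which gives (i).

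For (ii), let $\omega$ be the edge configuration. Take a cube of side $n$, and condition on the environment and the signs outside it. Obtain $\sigma^*$ by giving the sign $+$ to its outer boundary and to all sites joined to that boundary.

This map preserves weights. So $(\sigma^*,\omega)$ has the law of the system with $+$ boundary, conditioned on no open path through the cube joining boundary sites whose original signs differ. The conditioning event occurs if all boundary edges are closed. Its probability is thus at least $e^{-Y}$, where $Y$ is the sum of $j_e$ over these edges and $\mathbb EY=O(n^2)$.

Let $I_e^r$ indicate that both ends of $e$ are connected to distance $r$ without using $e$. Put

$$Z=\sum_eI_e^r\,(q_e(\sigma^*)-\omega_e),$$

summed over edges of the cube farther than $r+1$ from its boundary. In the unconditioned $+$ system, given the signs, $Z$ is a centred function of independent edges, and one edge changes it by at most a constant depending on $r$. The bounded-difference inequality gives $\mathbb Ee^{uZ}\le e^{C_ru^2n^3}$. After conditioning, Jensen's inequality with $u=n^{-1/2}$ gives

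$$\mathbb EZ\le u^{-1}(\mathbb EY+C_ru^2n^3)=O(n^{5/2}).$$

In the original system, $\mathbb E[I_e^r\omega_e]=\mathbb E[I_e^rq_e(\sigma)]$. Far from the boundary, $\sigma^*$ agrees with high probability with $\sigma^\infty$, the configuration obtained by making all infinite clusters positive. Dividing by $n^3$ and letting $n\to\infty$ gives

$$\sum_{e\ni0}\mathbb E\big[I_e^r\,(q_e(\sigma^\infty)-q_e(\sigma))\big]\le0.$$

As $r\to\infty$, the integrand tends to $1-e^{-j_e}$ if the ends of $e$ lie in infinite clusters of opposite signs, and to zero otherwise. So almost surely there is no such edge.

Suppose both signs had infinite clusters with positive probability. Then, for some cube, with positive probability two boundary sites of opposite signs are joined to infinity outside it. With positive conditional probability the whole cube is $+$ and all agreeing edges that touch it are open. This produces a forbidden edge. ∎

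For model (2), $V$ is symmetric about every $z\in\frac\pi2\mathbb Z$. Fix such a $z$. When $\varphi_x$ and $\varphi_y$ lie on the same side of $z$, open the edge $xy$ with probability

$$1-\exp[-2J(\varphi_x-z)(\varphi_y-z)].\tag{5}$$

This is the Coniglio–Klein rule for the signs of $\varphi-z$. It is also the probability that the fluctuating spring, viewed as a Brownian bridge, avoids $z$ [13].

Use the symmetries to choose the representative of a phase with $m\in[0,\pi/2]$. The angle $0$ is the fully expanded cell and $\pi/2$ is the fully collapsed one. A *bond* is an open edge above $z=0$. A *channel* of available volume is an open edge below $z=\pi/2$.

**Proposition 3.** A phase is a gas if $m=0$, a mesophase if $0<m<\pi/2$, and a liquid if $m=\pi/2$.

*Proof.* Apply Lemma 2 with environment $|\varphi-z|$. Let $\mathcal C$ be the union of the infinite clusters. By (i),

$$m-z=\mathbb E[\varphi_0-z;\ 0\in\mathcal C].$$

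The pair $(\varphi,\omega)$ is ergodic, being built from an ergodic field and independent edge variables. By (ii), $\mathcal C$ is therefore almost surely empty or almost surely on one fixed side of $z$. Hence there is an infinite cluster above $z$ exactly when $m>z$, and one below $z$ exactly when $m<z$. ∎

## 3 LIMITS OF GAS AND LIQUID

By Proposition 3, identifying a gas requires showing that $m$ is exactly zero. We shall do this by proving that the phase equals its mirror image.

Write $V=\varepsilon W$ with $\varepsilon>0$. Throughout, $W$ lies in a bounded set of $\pi$-periodic trigonometric polynomials of bounded degree, not necessarily even, and $J$ is near $J_c$. Distances are in the maximum norm.

Let $B=\{|x|<R\}$, with outer boundary $\partial B$. Let $H(y)>0$ be the probability that simple random walk from $0$ leaves $B$ at $y\in\partial B$. Put $M(\varphi)=\sum_yH(y)\varphi_y$. Since $\Gamma(\cdot-y)$ is harmonic in $B$,

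$$\langle H,\Gamma H\rangle=\sum_yH(y)\Gamma(y)\le C/R.\tag{6}$$

For a trigonometric polynomial $Q$, let $g_Q$ be the conditional expectation of $Q(\varphi_0)$ given the angles on $\partial B$. The conditional law inside $B$ is the harmonic extension plus a Dirichlet Gaussian field, reweighted by $e^{-\varepsilon\sum_BW}$. This factor is $1+O_R(\varepsilon)$, and its derivatives in the boundary angles are $O_R(\varepsilon)$. Thus, uniformly in those angles,

$$g_Q=Q_R(M)+O_R(\varepsilon),\qquad \frac{\partial g_Q}{\partial\varphi_y}=H(y)\,Q_R'(M)+O_R(\varepsilon).\tag{7}$$

Here $Q_R$ is $Q$ smoothed with the Dirichlet variance at the origin. As $R\to\infty$ and $J\to J_c$, $Q_R\to\bar Q$ and $Q_R'\to\bar Q'$ uniformly.

The next lemma says that an infinite cluster, however sparse, cannot concentrate where $M$ is atypical. Its proof combines the hierarchical decomposition of sparse sets [14] with a Green-function bound on trees, as in [15].

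**Lemma 4.** Fix $\gamma>0$. Let $\varphi$ have the law of a phase with mean $m$. Let $\mathcal C\subset\mathbb Z^3$ be jointly translation invariant with $\varphi$ and have only infinite components. For $R\ge R_0(\gamma,J_c)$,

$$\mathbb P\big(|M-m|>\gamma,\ \operatorname{dist}(0,\mathcal C)\le R\big)\le\frac{c_1}{R}\,\mathbb P(0\in\mathcal C),$$

where $c_1$ is an absolute constant.

*Proof.* Let $S_0$ be the set of sites at which the translate of $M$ differs from $m$ by more than $\gamma$. Put $L_k=R^{4^k}$. Let $S_{k+1}$ consist of those $x\in S_k$ whose ball of radius $L_{k+1}$ contains five points of $S_k$ at mutual distances greater than $10L_k$.

A site of $S_k$ is then the root of a five-branching tree with $n=5^k$ leaves in $S_0$. The number of possible trees with a given root is at most

$$\prod_{j=1}^k(3L_j)^{3\cdot5^{k-j+1}}\le e^{Cn\log R}.$$

The leaves under a node of level $j$ lie within $2L_j$ of it. So two leaves whose last common ancestor has level $j+1$ are more than $6L_j$ apart. If $a$ is a sum, with arbitrary signs, of the translates of $H$ to the leaves, (6) gives

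$$\langle a,\Gamma a\rangle\le Cn\Big(\frac1R+\sum_{j\ge0}\frac{5^{j+1}}{L_j}\Big)\le\frac{C'n}{R}.$$

By (3), all leaves of a given tree lie in $S_0$ with probability at most $2^ne^{-c\gamma^2JRn}$. For large $R$ it follows that $\mathbb P(0\in S_k)\to0$. Almost surely, each site of $S_0$ therefore lies in some $S_k\setminus S_{k+1}$.

Fix $k$. Let each $x\in S_k\setminus S_{k+1}$ with $\operatorname{dist}(x,\mathcal C)\le R$ send unit mass to every site of $\mathcal C$ within distance $L_{k+1}/2$. The components of $\mathcal C$ are infinite, so $x$ sends at least $L_{k+1}/4$.

All senders to a given site lie within $L_{k+1}$ of any one of them, and that one is not in $S_{k+1}$. Four balls of radius $10L_k$ therefore cover them, so each site receives at most $4(21L_k)^3$. The mean masses sent and received are equal by translation invariance. Hence

$$\mathbb P\big(0\in S_k\setminus S_{k+1},\ \operatorname{dist}(0,\mathcal C)\le R\big)\le\frac{16\cdot21^3}{L_k}\,\mathbb P(0\in\mathcal C).$$

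Summing over $k$ completes the proof. ∎

We now compare two phases by exchanging their angles on clusters of disagreement, an idea of van den Berg and of Sheffield [16].

**Proposition 5.** Let $\varepsilon_n\downarrow0$, $J_n\to J_c$ and $W_n\to W$. Let $\nu_n,\nu_n'$ be phases at $(J_n,\varepsilon_nW_n)$ whose means both tend to $\alpha$. If $\bar W''(\alpha)>0$, then $\nu_n=\nu_n'$ for all large $n$.

*Proof.* Choose $\gamma,\kappa>0$ with $\bar W''\ge4\kappa$ on $[\alpha-2\gamma,\alpha+2\gamma]$. We take $R$ large and then $n$ large, and drop the index $n$. Both means are within $\gamma$ of $\alpha$. By (7), the function $g=g_{W'}$ satisfies

$$\partial g/\partial\varphi_y\ge\kappa H(y)\quad\text{whenever }|M-\alpha|\le2\gamma.\tag{8}$$

*Step 1: the mean torque vanishes.* Integration by parts in $\varphi_0$ gives

$$\nu\Big(J\sum_{y\sim0}(\varphi_0-\varphi_y)+\varepsilon W'(\varphi_0)\Big)=0.$$

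The first term has mean zero by translation invariance. So $\nu(g)=\nu(W')=0$, and likewise $\nu'(g)=0$.

*Step 2: exchange of clusters.* Sample $\varphi\sim\nu$ and $\varphi'\sim\nu'$ independently, and put $D=\varphi-\varphi'$. Exchanging the two angles at a site leaves the on-site energy unchanged. Given $\varphi+\varphi'$ and $|D|$, the signs of $D$ thus satisfy Lemma 2 with $j_{xy}=J|D_xD_y|$.

Let $\mathcal C$ be the union of the infinite clusters and $\chi$ their common sign, with $\chi=0$ if there are none. Define $\psi=\varphi'$ on $\mathcal C$ and $\psi=\varphi$ elsewhere. By Lemma 2(i), $(\psi,\chi)$ has the same law as $(\varphi',\chi)$.

Since $\chi$ is translation invariant and $\nu$ is ergodic, averaging over translations gives $\mathbb E[\chi g(\varphi)]=\mathbb E[\chi]\,\nu(g)=0$. The same holds for $\varphi'$. Therefore

$$\mathbb E\big[\chi\,(g(\varphi)-g(\psi))\big]=0,\qquad\chi\,(\varphi_y-\psi_y)=|D_y|\,\mathbf 1\{y\in\mathcal C\}.\tag{9}$$

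*Step 3: the disagreement on $\mathcal C$ is not small.* Put $\theta=\mathbb P(0\in\mathcal C)$, $d=(12J)^{-1/2}$ and $\theta_d=\mathbb P(0\in\mathcal C,|D_0|>d)$.

If $0\in\mathcal C$, some edge $0y$ is open and $y$ is joined to infinity without it. When $|D_0|,|D_y|\le d$, that edge is open with probability at most $Jd^2$, given the fields and all other edges. Hence $\theta\le7\theta_d+6Jd^2\theta$, so $\theta_d\ge\theta/14$.

*Step 4: $\mathcal C$ is empty.* Let $\mathcal B$ be the event that $\mathcal C$ meets $\partial B$ and that $M(\varphi)$ or $M(\psi)$ differs from $\alpha$ by more than $2\gamma$. Lemma 4, applied to both fields, gives $\mathbb P(\mathcal B)\le2c_1\theta/R$.

Outside $\mathcal B$, either the two fields agree on $\partial B$ or (8) holds along the segment joining them. In both cases

$$\chi\,(g(\varphi)-g(\psi))\ge\kappa d\sum_yH(y)\,\mathbf 1\{y\in\mathcal C,\ |D_y|>d\}.$$

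On $\mathcal B$ the left side is at least $-2\|W'\|_\infty$. With (9) we obtain

$$0\ge\theta\Big[\frac{\kappa d}{14}-\frac{2c_1}{R}\big(\kappa d+2\|W'\|_\infty\big)\Big].$$

The bracket is positive for large $R$, uniformly in $n$. Thus $\theta=0$ and $\psi=\varphi$ almost surely, which gives $\nu=\nu'$. ∎

## 4 CRITICAL PARAMETERS

It remains to locate the means of the phases.

**Proposition 6.** Let $\varepsilon_n\downarrow0$, $J_n\to J_c$ and $W_n\to W$. Let $\nu_n$ be phases at $(J_n,\varepsilon_nW_n)$ whose means tend to $\alpha$. Then $\alpha$ is a global minimizer of $\bar W$, and

$$\nu_n(w)\to\bar w(\alpha),\qquad-\varepsilon_n^{-1}F(J_n,\varepsilon_nW_n)\to\min\bar W.$$

*Proof.* By (3) and (6), $M$ has variance at most $C/R$. Take expectations in the first formula of (7), and let $n\to\infty$ and then $R\to\infty$. This gives $\nu_n(Q)\to\bar Q(\alpha)$ for every trigonometric polynomial $Q$.

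Under $\mathbb E_0$ the field is a uniform common angle plus an independent centred Gaussian field, whose one-site variance tends to $\Gamma(0)/J$. Restrict the common angle to a small interval about a minimizer of $\bar W$, and apply Jensen's inequality to the Gaussian field. This gives the second inequality in

$$\nu_n(W_n)\le-\varepsilon_n^{-1}F(J_n,\varepsilon_nW_n)\le\min\bar W+o(1).$$

The first is (4) with $Q=\varepsilon_nW_n$. The left side tends to $\bar W(\alpha)$, and all the claims follow. ∎

For model (2), $T\bar V(\alpha)=\Phi(\bar w(\alpha))$, where $\Phi(v)=tf(v)+hv$. Proposition 6 and compactness give

$$G(T,p)=G_0(T)+\min_{v_l\le v\le v_g}\big[tf(v)+hv\big]+o(|t|+|h|).\tag{10}$$

For $t>0$, $\Phi$ is strictly convex and its minimizer is $v^*(h/t)$. For $t\le0$ and $(t,h)\ne0$, only endpoints can minimize it. The choice between them is decided by

$$\Phi(v_g)-\Phi(v_l)=(h-\Pi_0t)(v_g-v_l).\tag{11}$$

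To apply Proposition 5 we need the curvature in $\alpha$ at a minimizer:

$$T\bar V''=\Phi''(\bar w)\,\bar w'^{\,2}+\Phi'(\bar w)\,\bar w''.\tag{12}$$

At an interior minimizer this is positive. At $\alpha=0$ it equals $-4b\,\Phi'(v_g)$, and at $\alpha=\pi/2$ it equals $4b\,\Phi'(v_l)$. An endpoint minimizer is therefore degenerate only if $\Phi'$ vanishes there. This cannot happen for $t<0$, where $\Phi$ is strictly concave, or for $t=0$, where $\Phi'=h\neq0$.

So, away from the origin, minimizers are degenerate only on the two rays $h=\Pi_Bt$ and $h=\Pi_At$ with $t>0$.

**Table 1** Limiting slopes and volumes of the three transition loci at $(T_c,p_c)$, as given by Theorem 1.

| locus | temperature | slope $dp/dT$ | volume |
|---|---|---|---|
| coexistence | $T<T_c$ | $\Pi_0$ | $v_g$ and $v_l$ |
| PB | $T>T_c$ | $\Pi_B$ | $v_g$ |
| PA | $T>T_c$ | $\Pi_A$ | $v_l$ |

## 5 PHASE DIAGRAM

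*Proof of Theorem 1.* **(a)** At $t=h=0$ we have $V=0$. For each $\alpha$, the Gaussian field with mean $\alpha$ and covariance $\Gamma/J_c$ is an ergodic Gibbs measure. It satisfies (3) with equality, and it satisfies (4) by the Jensen bound in Proposition 6. Its volume $\bar w(\alpha)$ ranges over $[v_l,v_g]$.

Hold the faces of a slab of thickness $\ell$ at the gas and liquid angles, $0$ and $\pi/2$. Subtracting the linear profile shows that the excess free energy per column is exactly $K\pi^2/8\ell$. Its limit as $\ell\to\infty$, the surface tension, is zero.

For the other parts it suffices to consider sequences $(t_n,h_n)\to0$ of nonzero points whose directions converge. Put $\varepsilon_n=(|t_n|+|h_n|)/T_n$, so that $W_n$ converges. By Proposition 6, the means of any phases, taken in $[0,\pi/2]$, accumulate only at minimizers for the limiting direction. Their volumes accumulate at the corresponding minimizers of $\Phi$. This proves **(d)**.

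**(c)** Here the limiting direction avoids the two degenerate rays, so there is a single minimizer $\alpha\in[0,\pi/2]$ and it is nondegenerate. By Proposition 5 the phase is eventually unique. By Lemma 1, $G$ is then differentiable in $p$, and concavity makes the volume continuous.

If $\alpha$ is interior, then eventually $0<m<\pi/2$. If $\alpha=0$, apply Proposition 5 to the phase and its image under $\varphi\to-\varphi$. They coincide, so $m=0$ exactly. If $\alpha=\pi/2$, the map $\varphi\to\pi-\varphi$ gives $m=\pi/2$ in the same way. Proposition 3 identifies these cases as mesophase, gas and liquid.

**(b)** For $t\le0$, every minimizer is $0$ or $\pi/2$ and is nondegenerate. By the argument just given, each nonzero $(t,h)$ near the origin has at most one gas, at most one liquid, and no other phase. Their volumes tend to $v_g$ and $v_l$ as $(t,h)\to0$.

By (11), only the gas occurs when $h-\Pi_0t\le-\delta|t|$, and only the liquid when $h-\Pi_0t\ge\delta|t|$. Choose $t_0$ so small relative to $h_0$ that each isotherm in the rectangle meets both regions.

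By Lemma 1 and concavity, every volume at one pressure is at least every volume at a higher pressure. So gas changes to liquid at a single pressure $p_\sigma$, where the volume jumps. At all other pressures the phase is unique and there is no jump. For $t=0$ we have $p_\sigma=p_c$, and the limits $h\to0^\mp$ give exactly $v_g$ and $v_l$. ∎

The proof shows that the gas equals its mirror image about $0$, and the liquid equals its mirror image about $\pi/2$. The mesophase has neither symmetry. Crossing PB or PA therefore changes the symmetry of the equilibrium state as well as its connectivity.

*Proof of Theorem 2.* Lemma 1 and Propositions 5 and 6 do not use evenness. We now count phases up to the shift by $\pi$ only. Put $x=\cos2\alpha$. Up to a constant, $T\bar V=-ty+hbx$, where $y$ takes the two values

$$y_\pm(x)=1-x^2\pm\sqrt{1-x^2}.$$

For $t>0$ the minimum lies on the branch $y_+$. This branch has $y_+''<0$ and infinite slopes at $x=\pm1$, so the minimizer is unique and nondegenerate. For $t=0$ and $h\ne0$ the same is true, since $\bar V$ is a cosine. The sequence argument above gives a unique phase, and hence no jump, at every nearby point with $t\ge0$ other than the origin.

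For $t<0$ the minimum lies on $y_-$, which is smallest at $x=\pm\sqrt3/2$. A minimizer therefore has $|x|\ge\sqrt3/2$. On that range $y_-''=(1-x^2)^{-3/2}-2\ge6$, and the slopes at $\pm1$ are infinite. So there is at most one minimizer of each sign of $x$, and each is nondegenerate.

Near the origin with $t<0$ there is thus at most one phase with volume above $v_0$, at most one below, and no other. By monotonicity, both occur together at no more than one pressure. The symmetry $\varphi\to\pi/2-\varphi$ shows that both occur at $h=0$, where their volumes tend to $v_0\pm\sqrt3\,b/2$. At $t=0$, the limits $h\to0^\mp$ give $v_0\pm b$. ∎

## 6 DISCUSSION AND CONCLUSIONS

Three further features of the diagram in [3] have counterparts in model (2).

*Straight isotherms.* Inside the mesophase, Theorem 1(d) gives $p=p_c+t\,[\Pi(v)+o(1)]$. A linear $\Pi$ makes the limiting isotherm exactly straight in the volume. For $A_1>0$, we can instead choose a polynomial $\Pi$ as close as we wish, in $C^1$, to $A_0+A_1/v$. This reproduces Woodcock's law $p=p_o+R_m\rho$ at leading order, to any prescribed accuracy, with rigidity $R_m=A_1(T-T_c)$.

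*Complementary states.* Suppose $f(v)+\Pi_0v$ is even about $v_0$. Then $\varphi\to\pi/2-\varphi$ reverses the sign of $h-\Pi_0t$ in (1), up to an additive constant. It also exchanges bonds with channels and maps $v$ to $2v_0-v$. Every gas state thus has an exact liquid partner at the same temperature, with the same $(\partial p/\partial v)_T$ wherever that derivative exists.

*Spinodals.* For $t<0$, equation (12) shows that the gas and liquid minima of $\bar V$ lose stability on the continuations of the PB and PA rays. This is a property of $\bar V$; we have not studied metastable dynamics.

The divide exists because $V$ vanishes identically at one point of the $p$–$T$ plane, and a small perturbation rounds it. Take $f=(v-v_0)^2$ and add an internal energy $\eta E$, where $\bar E=(\bar w-v_0)^4$. At $h=0$ and $t=-\eta\tau$, the function to minimize is proportional to

$$(v-v_0)^4-\tau(v-v_0)^2.$$

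Let $\eta\downarrow0$ with $0<\tau<2b^2$ fixed. Lemma 1, Proposition 6 and the symmetry show that the jump tends to $\sqrt{2\tau}$. On a temperature scale of order $\eta$, the flat top becomes a parabola. We know of no reason for water to be tuned to $\eta=0$.

Two limitations remain. First, we confine PB and PA to pressure intervals of width $o(T-T_c)$, but we do not determine the order of these transitions, which [3] suggests is second or third. Second, the model has a fixed network, and its bonds and channels are defined by (5) in the representative with $m\in[0,\pi/2]$, not by distances between moving molecules.

In conclusion, smooth nearest-neighbour interactions in three dimensions can produce a critical divide with zero surface tension, together with a supercritical mesophase bounded by percolation transitions. Any argument that excludes this diagram for a particular fluid must use more than thermodynamic consistency and the short range of the interactions.
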